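\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Powers, squarefree monomials and the WLP]{Powers of variables, squarefree monomials and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Migliore, Mir\'o-Roig and Nagel proved that $(x_1^r,\dots,x_r^r,x_1\cdots x_r)$ fails the Weak Lefschetz property for $r\ge3$. We decide the property, over every field and for all $r$, $k$ and $d$, for the ideal generated by the $k$-th powers of $r$ variables and the squarefree monomials of degree $d$. This settles their conjecture on these ideals. For the almost complete intersections in the family we also determine, in characteristic zero, all degrees in which maximal rank fails.
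\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra $A$ over a field $K$ has the {\em Weak Lefschetz property (WLP)} if multiplication by some linear form, from $A_{j-1}$ to $A_j$, has maximal rank for every $j$. Monomial complete intersections have this property in characteristic zero (\cite{stanley}, \cite{watanabe}), and their behavior in positive characteristic has been studied in depth (see, e.g., \cite{LZ}, \cite{cook}, \cite{KMRR}). A single additional generator can destroy it, as the ideal $(x^3,y^3,z^3,xyz)$ of Brenner and Kaid \cite{BK} shows.

Our point of departure is the paper \cite{MMN}, in which Migliore, Mir\'o-Roig and Nagel place this example in the family
\[
I_{r,k,d}=(x_1^k,\dots,x_r^k)+(x_{i_1}\cdots x_{i_d} \mid i_1<\dots<i_d)\subset R=K[x_1,\dots,x_r],
\]
where $2\le d\le r$ and $k\ge 2$. They prove that the almost complete intersection $I_{r,r,r}$ fails the WLP for all $r\ge3$ and in every characteristic (\cite{MMN}, Theorem 4.3). They also treat the cases $d\le3$. For larger $d$ they conjecture that the WLP holds for $d=4$ exactly when $k\equiv2,3 \pmod 4$, and that it fails for $d=5$ and $d=6$ (\cite{MMN}, Conjecture 3.4).

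Later work on monomial almost complete intersections has mostly concerned three variables (see, e.g., \cite{CN}, \cite{BV}). In any number of variables, the closest result we know is due to Holleben (\cite{H1}, Theorem 1.2; see also \cite{H2}). He shows that if a simplicial complex of dimension $n-1\ge1$ has non-zero top homology and its face numbers satisfy $f_{n-2}\ge f_{n-1}$, then its Stanley-Reisner ring modulo the $(n+1)$-st powers of the variables fails the WLP. The boundary of a simplex gives back $I_{r,r,r}$. In both theorems the exponent is tied to the dimension.

In this paper we decide the WLP for every ideal $I_{r,k,d}$ over every field (Theorem \ref{classification}). In characteristic zero, $R/I_{r,k,d}$ has the WLP precisely in the following cases:
\begin{itemize}
\item $k=2$ or $d=2$;
\item $d=3$ and $k$ is even;
\item $d=4$ and $k\equiv 2,3\pmod 4$;
\item $k=3$ and $d=r$ is even;
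\item $k=4$ and $d=r\equiv3\pmod 4$;
\item $(r,k,d)=(7,4,6)$.
\end{itemize}
All other ideals in the family fail the WLP over every field, and for each ideal in the list we find all the characteristics in which the property is lost. Thus the conjecture is true for $d=4$ in characteristic zero. If we set aside $k=2$, it is also true for $d=5$, while for $d=6$ it has exactly two counterexamples, $I_{6,3,6}$ and $I_{7,4,6}$. The second one is remarkable in that $I_{r,4,6}$ fails the WLP for every $r\ne7$.

Section \ref{tools} collects our tools. The main idea is that symmetric polynomials force a kernel early, while alternating ones keep a cokernel alive late. Both phenomena are governed by covariants of binary forms. When the two ranges overlap the WLP fails, and one never has to locate the peak of the Hilbert function.

In Section \ref{cycles} we carry this out for any complex with non-zero top homology. Theorem \ref{thm-cycles} removes the hypothesis on face numbers from Holleben's theorem. In dimension at least three it also allows every exponent $k\ge5$, except for $k=7$ in dimension four.

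Section \ref{aci} is devoted to the almost complete intersections $(x_1^k,\dots,x_r^k,x_1\cdots x_r)$. In characteristic zero, Theorem \ref{exact} tells for each degree whether the multiplication is injective and whether it is surjective. For instance, for $I_{r,r,r}$ maximal rank fails in exactly $\lfloor (r-1)/2\rfloor$ consecutive degrees, the last of which is the one found in \cite{MMN}.

The case $d=4$ is the subject of Section \ref{four}, where the bad primes are described by numbers of plane partitions, and the ideal $I_{7,4,6}$ is treated in Section \ref{sporadic}. We complete the classification in Section \ref{proof} and close with two questions in Section \ref{final}.

\tableofcontents

\section{Tools for locating kernels and cokernels}\label{tools}

We write $p$ for the characteristic of $K$, with the convention that $p=\infty$ in characteristic zero. In that case $p$ exceeds every integer and divides no positive integer.

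The letter $L$ always denotes the sum of the variables of the ring at hand. An Artinian monomial algebra has the WLP if and only if multiplication by $L$ has maximal rank in all degrees (\cite{MMN}, Proposition 2.2; if $K$ is finite, pass to its algebraic closure). These maps are given by integer matrices. Hence failure in characteristic zero implies failure over every field, and in characteristic zero we may take $K=\C$.

By a {\em module} we mean a finite-dimensional graded $K[L]$-module. Its Hilbert function is denoted by $h_M$. On tensor products and exterior powers $L$ acts by the Leibniz rule. For $M\ne0$ set
\[
\ka(M)=\min\{j \mid L \text{ is not injective on } M_j\},\qquad
\rho(M)=\max\{j \mid (M/LM)_j\ne0\}.
\]
Passing to a submodule cannot decrease $\ka$, and passing to a quotient cannot increase $\rho$. We start with some standard facts (compare \cite{MMN}, Proposition 2.1).

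\begin{lemma}\label{basic}
Let $A$ be an Artinian monomial algebra of socle degree $s$, and let $0\le j\le s$.
\begin{itemize}
\item[(a)] $LA_{j-1}=A_j$ if and only if $j>\rho(A)$. If $A$ is level, then $L$ is injective on $A_j$ if and only if $j<\ka(A)$.
\item[(b)] $A$ has the WLP if and only if $\rho(A)\le\ka(A)$.
\item[(c)] If $A$ is a complete intersection, then $\ka(A)+\rho(A)=s$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $A/LA$ is standard graded, and that in a level algebra a non-zero form of degree less than $s$ has a non-zero product with some variable. If $\ka<\rho$, then $A_\ka\to A_{\ka+1}$ is neither injective nor surjective. If $\rho\le\ka$, then $A_j\to A_{j+1}$ is injective for $j<\ka$ and surjective for $j\ge\ka$. This gives (b), and (c) is Gorenstein duality.
\end{proof}

The next lemma is the familiar $\mathfrak{sl}_2$ argument (\cite{proctor}, \cite{watanabe}), with attention paid to the characteristic. For results of this kind see also \cite{cook}.

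\begin{lemma}\label{ci}
Let $C$ be an Artinian monomial complete intersection of socle degree $s$.
\begin{itemize}
\item[(a)] If $j<p$ and $2j\le s+1$, then $\ka(C)\ge j$ and $\rho(C)\le s-j$. In particular, $\rho(C)\le s/2\le\ka(C)$ in characteristic zero.
\item[(b)] If $s=2p-1$, then each element of $C_{p-1}$ killed by $L$ is a multiple of $L^{p-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $F$ on $K[x]/(x^{a+1})$ by $Fx^e=e(a+1-e)x^{e-1}$, and extend it to $C$ by the Leibniz rule. Then $LF-FL$ acts on $C_i$ as $2i-s$. Let $f\in C_i$ with $Lf=0$. If $s=2i+1$, induction gives $LF^bf=-b^2F^{b-1}f$, so
\[
L^bF^bf=(-1)^b(b!)^2f.
\]
Taking $b=i$ proves (b). Taking $b=i+1$ shows that $f=0$ if $p>i+1$.

If $s>2i+1$ and $f\ne0$, choose a monomial of degree $2i+1$ that is non-zero in $C$ and divisible by a monomial of $f$. It spans the socle of a monomial complete intersection quotient of $C$, and $f$ is non-zero in this quotient. So again $p\le i+1$. Together with Lemma \ref{basic}(c) this proves (a).
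\end{proof}

In the other direction, suppose that all $x_i^k$ vanish in $A$. Then
\begin{equation}\label{frob}
L^q=0,\ \text{ and hence }\ \ka(A)<q,\ \text{ for every power $q\ge k$ of $p$.}
\end{equation}

This already decides the case $k=2$, which is also a consequence of Wilson's work on inclusion matrices \cite{wilson}. Call a $K$-valued function $T\mapsto c_T$ on the 3-subsets of $[r]=\{1,\dots,r\}$ {\em balanced} if $\sum_{T\supset P}c_T=0$ for each 2-subset $P$. Let $b_r$ be the dimension of the space of balanced functions.

\begin{corollary}\label{k2}
\begin{itemize}
\item[(a)] $R/I_{r,2,d}$ has the WLP if and only if $p>\min\{d-1,\lceil r/2\rceil\}$.
\item[(b)] We have $b_4=0$ if and only if $p>2$. For $r\ge5$, we have $b_r=\binom r3-\binom r2$ if and only if $p>3$.
\end{itemize}
\end{corollary}

\begin{proof}
The algebra in (a) is obtained from $C=R/(x_1^2,\dots,x_r^2)$ by discarding the degrees $\ge d$. Let $j$ be the minimum in the statement. If $p>j$, then Lemma \ref{ci} gives $\rho\le j\le\ka$ for this algebra. If $p\le j$, then $L$ is not injective in degree $j-1$ by \eqref{frob}, although $\binom r{j-1}\le\binom rj$. Since $b_r=\dim (C/LC)_3$, part (b) follows in the same way, using $\rho(C)=4-\ka(C)$ when $r=4$.
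\end{proof}

From now on we put
\[
m=k-1,\qquad n=d-1,\qquad V=K[x]/(x^k),\qquad W=xV,
\]
and we write $A(r,n)=R/I_{r,k,n+1}$ and $A(n,n)=V^{\otimes n}$. A basis of $A(r,n)$ is given by the monomials that involve at most $n$ variables and have all exponents at most $m$. This algebra is level of socle degree $nm$. Filtering it by the number of variables in a monomial, we get successive quotients
\begin{equation}\label{filt}
(W^{\otimes i})^{\oplus\binom ri},\qquad 0\le i\le n,
\end{equation}
and the piece with $i=n$ is a submodule.

The module $W^{\otimes i}\otimes V^{\otimes(n-i)}$ is the ideal $(x_1\cdots x_i)$ of $V^{\otimes n}$. It is a monomial complete intersection with degrees raised by $i$, so the lemmas above apply to it, and it satisfies $\ka+\rho=nm+i$. We denote by $S^aV\subset V^{\otimes a}$ the submodule of symmetric tensors. By looking at monomial symmetric polynomials one sees that setting $x_{n+1}=\dots=x_r=0$ identifies the symmetric elements of $A(r,n)$ with $S^nV$.

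The following two lemmas provide all our upper bounds for kernels and cokernels. The first extends the argument used for $d=3$ in \cite{MMN}, Theorem 3.3. Moving labels from one face to a neighboring one, as we do in its proof, is the idea behind Joswig's projectivities \cite{joswig}.

\begin{lemma}\label{glue}
Let $n\le t<r$, and assume that $L$ is injective on the degree $j$ part of the ideal $x_tA(t,n)$. (For $t=n$ this ideal is $V^{\otimes(n-1)}\otimes W$.) Then every $f\in A(r,n)_j$ with $Lf=0$ is symmetric.
\end{lemma}

\begin{proof}
For an injection $\sigma:[t]\to[r]$, let $f_\sigma\in A(t,n)$ be obtained from $f$ by sending $x_{\sigma(i)}$ to $x_i$ and the other variables to zero. Then $Lf_\sigma=0$. If $\sigma$ and $\tau$ differ only at $i$, then $f_\sigma-f_\tau$ lies in $x_iA(t,n)$, so it is zero. Since $r>t$, an unused value is always available, and it allows us to interchange two values of $\sigma$ in three such steps. Hence any two injections are joined by a sequence of such steps, and all $f_\sigma$ are equal. As each monomial of $f$ involves at most $t$ variables, $f$ is symmetric.
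\end{proof}

For $r>n$ there is an injective homomorphism of modules
\begin{equation}\label{iota}
\iota: W^{\otimes(n-1)}\otimes V\to A(r,n),\qquad \mu\otimes x^e\mapsto \mu(x_1,\dots,x_{n-1})\,(x_n+\dots+x_r)^e.
\end{equation}
Indeed, for $e\ge1$ the right-hand side equals $\sum_{i\ge n}\mu x_i^e$. There is such a map for each choice of $n-1$ variables.

\begin{lemma}\label{balance}
Let $A=A(r,n)$ with $r>n$. Assume that $j>\rho(W^{\otimes(n-1)}\otimes V)$ and that $j>\rho(W^{\otimes i})$ for $0\le i<n$. Then a functional $g$ on $(A/LA)_j$ is determined by its values on the monomials involving $n$ variables. Moreover,
\[
\sum_{x_i\nmid\mu}g(\mu x_i^e)=0
\]
whenever $e\ge1$ and $\mu$ is a monomial of degree $j-e$ involving $n-1$ variables.
\end{lemma}

\begin{proof}
By \eqref{filt} and the second assumption, $(A/LA)_j$ is spanned by the monomials involving $n$ variables. By the first assumption, the image of $\iota$ in degree $j$ lies in $LA$.
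\end{proof}

To produce kernels and cokernels we count with characters of $SL_2(\C)$. Let $U_b$ be the representation on complex binary forms of degree $b$. Let $[X:U_b]$ be its multiplicity in a representation $X$, taken to be zero if $b<0$. We say that a module $M$, over any field, has {\em type} $(X,c)$ if all weights of $X$ have the parity of $c$ and $h_M(j)$ is the multiplicity of the weight $2j-c$ in $X$. In that case
\begin{equation}\label{diff}
h_M(j)-h_M(j-1)=[X:U_{c-2j}]-[X:U_{2j-2-c}].
\end{equation}
In particular,
\begin{equation}\label{force}
U_e\subset X\quad\Longrightarrow\quad 2\ka(M)\le c+e\ \text{ and }\ 2\rho(M)\ge c-e.
\end{equation}
The module $S^aV$ has type $(S^aU_m,am)$, and $\Lambda^aW$ has type $(\Lambda^aU_{m-1},a(m+1))$. A tensor product of modules of types $(X,c)$ and $(X',c')$ has type $(X\otimes X',c+c')$. If $K=\C$, then we may identify $V$ with $U_m$ and $W$ with $U_{m-1}$ in such a way that $L$ is the raising operator.

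We use the following classical facts (see \cite{GY}).
\begin{itemize}
\item $U_a\otimes U_b=U_{a+b}\oplus U_{a+b-2}\oplus\dots\oplus U_{|a-b|}$ and $S^2U_b=U_{2b}\oplus U_{2b-4}\oplus\cdots$.
\item $S^aU_b\cong S^bU_a\cong\Lambda^aU_{a+b-1}$ (Hermite reciprocity). In each of the three, the weight $2j-ab$ occurs as often as there are partitions of $j$ in an $a\times b$ box.
\item If $U_e\subset S^aU_b$ and $U_{e'}\subset S^{a'}U_b$, then $U_{e+e'}\subset S^{a+a'}U_b$ (multiply highest weight vectors).
\item The ring of invariants is generated in degree 2 for the binary quadric, in degree 4 for the cubic, and by forms of degrees 2 and 3 for the quartic.
\end{itemize}
Let $\ep(a,b)$ be the least $e$ with $U_e\subset S^aU_b$. Then $\ep(a,b)=\ep(b,a)\equiv ab\pmod 2$, and $\ep(a,b)=0$ means that the binary form of degree $b$ has an invariant of degree $a$.

\begin{lemma}\label{eps}
Let $a,b\ge2$.
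\begin{itemize}
\item[(a)] $\ep(a,2)=0$ if and only if $a$ is even, and $\ep(a,3)=0$ if and only if $4\mid a$.
\item[(b)] $\ep(a,b)=0$ if $4\mid a$, and $\ep(a,b)\le2$ if $ab$ is even.
\item[(c)] $\ep(a,b)=1$ if $a,b\ge5$ are odd, and $\ep(a,b)\le3$ in all cases.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) was just recalled. The quartic has invariants in every degree $b\ge2$, so $\ep(4,b)=0$. Hence $\ep(a'+4,b)\le\ep(a',b)$ for all $a'\ge0$. Since $\ep(2,b)\le2$, part (b) follows.

In the same way, the first claim in (c) reduces to $(a,b)=(5,5),(5,7),(7,7)$. The numbers of partitions of $(ab-1)/2$ and of $(ab-3)/2$ in these boxes are $20>19$, $49>48$ and $169>166$, so $U_1$ occurs. (This is also contained in \cite{PP}, Theorem 6.) Finally, if $b=3$ and $a$ is odd, use $S^1U_3=U_3$ and $S^3U_3=U_9\oplus U_5\oplus U_3$.
\end{proof}

\section{Monomial ideals from simplicial cycles}\label{cycles}

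Let $\Delta$ be a simplicial complex on $[r]$ of dimension $n-1\ge1$, with Stanley-Reisner ideal $I_\Delta$, and let
\[
A=A_\Delta=R/(I_\Delta+(x_1^k,\dots,x_r^k)).
\]
The $(n-1)$-skeleton of the simplex gives $A(r,n)$, and its top homology is non-zero if $r>n$. It is convenient to measure degrees from the point $nm/2$, so we set
\[
\al=2\ka(A)-nm,\qquad \be=2\rho(A)-nm.
\]
Both numbers have the parity of $nm$. By Lemma \ref{basic}, {\em $A$ fails the WLP if and only if $\al<\be$.}

\begin{proposition}\label{sub}
The modules $S^nV$ and $W\otimes S^{n-1}V$ embed in $A$. Consequently:
\begin{itemize}
\item[(a)] $\al\le\ep(n,m)$.
\item[(b)] If $n=3$ and $m\equiv3\pmod4$, then $\al\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $[n]$ is a face of $\Delta$. The classes of symmetric polynomials form a submodule of $A$. A monomial symmetric polynomial vanishes in $A$ if its partition has more than $n$ parts or a part larger than $m$. The remaining ones become a basis of $S^nV$ when we set $x_{n+1}=\dots=x_r=0$. So this submodule is isomorphic to $S^nV$. Likewise, the multiples of $x_1$ that are symmetric in $x_2,\dots,x_r$ give a copy of $W\otimes S^{n-1}V$.

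Now (a) follows from \eqref{force}. In (b) we have $U_{m-1}\subset S^2U_m$. Thus $W\otimes S^2V$ has type $(X,3m+1)$ with $U_0\subset X$, and \eqref{force} applies again.
\end{proof}

For $i=n=m$, the surjection in the next result is the signed sum of Vandermonde determinants used in \cite{H1}, which in turn extends the Vandermonde determinant of \cite{MMN}.

\begin{proposition}\label{quot}
Assume that $\tilde H_{n-1}(\Delta;K)\ne0$. Then $\Lambda^iW\otimes V^{\otimes(n-i)}$ is a quotient module of $A$ for $0\le i\le n$. Consequently:
\begin{itemize}
\item[(a)] If $m\ge n$, then $\be\ge n-\ep(n,m-n)$.
\item[(b)] $\be\ge\min\{m,n-2\}-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $z$ be a non-zero $(n-1)$-cycle, viewed as an alternating function on $n$-tuples of vertices. Define $\pi:A\to\Lambda^nW$ by
\[
\pi(x_{s_1}^{e_1}\cdots x_{s_n}^{e_n})=z(s_1,\dots,s_n)\,x^{e_1}\wedge\dots\wedge x^{e_n}\qquad(e_1,\dots,e_n\ge1),
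\]
and let $\pi$ vanish on the monomials involving fewer than $n$ variables. This map is well defined and surjective. The equality $\pi(L\mu)=L\pi(\mu)$ is clear for a monomial $\mu$ unless $\mu=x_{s_1}^{e_1}\cdots x_{s_{n-1}}^{e_{n-1}}$ involves exactly $n-1$ variables. In that case
\[
\pi(L\mu)=\sum_s z(s_1,\dots,s_{n-1},s)\,x^{e_1}\wedge\dots\wedge x^{e_{n-1}}\wedge x=0,
\]
because $z$ is a cycle. This proves the first claim for $i=n$.

For $0<i<n$, choose a set $G$ of $n-i$ vertices of a face on which $z$ is non-zero. Fixing these vertices as arguments of $z$ gives a non-zero reduced top cycle of the link $\Gamma$ of $G$. The algebra of the star of $G$ is $A_\Gamma\otimes V^{\otimes(n-i)}$, and it is a quotient of $A$. So it suffices to apply the construction above to $\Gamma$. For $i=0$, restrict to a face with $n$ vertices.

For $i\le m$ our quotient has type $(S^iU_{m-i}\otimes U_m^{\otimes(n-i)},\,nm+i)$. Taking $i=n$ in \eqref{force} gives (a). For (b), take $i=\min\{m,n-2\}$. Then $S^iU_{m-i}$ contains some $U_e$ with $e<m$. This follows from Lemma \ref{eps}(c) if $i,m-i\ge2$, and otherwise the representation is $U_0$ or $U_{m-1}$. Since $n-i\ge2$, the representation $U_m^{\otimes(n-i)}$ contains $U_{e'}$ for every $0\le e'\le(n-i)m$ of the same parity as $(n-i)m$. Hence it contains $U_e$ or $U_{e+1}$, and the tensor product contains $U_0$ or $U_1$. Thus $\be\ge i-1$.
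\end{proof}

\begin{theorem}\label{thm-cycles}
Let $K$ be any field, and let $\Delta$ be a complex of dimension $n-1\ge1$ with $\tilde H_{n-1}(\Delta;K)\ne0$. Then $A_\Delta$ fails the WLP in each of the following cases:
\begin{itemize}
\item[(a)] $k=n+1$;
\item[(b)] $n\ge4$, $k\ge5$ and $(n,k)\ne(5,7)$.
\end{itemize}
\end{theorem}

\begin{proof}
We combine Lemma \ref{eps} with the two propositions. In (a) we have $\be\ge n$, whereas $\al\le0$ if $n=2$, $\al\le1$ if $n=3$, and $\al\le3$ if $n\ge4$.

In (b) we have $n,m\ge4$. If $n\ge6$, then $\al\le2<3\le\be$. If $4$ divides $n$ or $m$, then $\al\le0<1\le\be$. This leaves $n=5$ with $4\nmid m$. If $m$ is odd, then $\al\le1<2\le\be$. If $m\ge10$ is even, then $\al\le2$ and $\be\ge5-\ep(5,m-5)=4$.
\end{proof}

\section{Monomial almost complete intersections with any exponent}\label{aci}

In this section $r,k\ge3$ and
\[
A=R/(x_1^k,\dots,x_r^k,x_1\cdots x_r)=V^{\otimes r}/W^{\otimes r},
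\]
so $n=r-1$ and $m=k-1$. Call a pair $(a,b)$ of positive integers {\em deficient} if $ab$ is even and yet the binary form of degree $b$ has no non-zero invariant of degree $a$. The pair $(a,1)$ is deficient for all even $a$, and Lemma \ref{eps} decides the pairs with an entry $2$, $3$ or $4$. By \cite{PP}, Theorem 6, there are only finitely many deficient pairs with $a,b\ge5$, and none with $a,b\ge8$.

\begin{theorem}\label{exact}
Assume that $K$ has characteristic zero, and let $1\le j\le nm+1$. Then the map $\times L:A_{j-1}\to A_j$ is
\begin{itemize}
\item[(a)] injective if and only if either $2j\le nm+1$, or $2j=nm+2$ and $(n,m)$ is deficient;
\item[(b)] surjective if and only if either $2j>nm+\min\{n,m\}$, or $2j=nm+n$, $m>n$ and $(n,m-n)$ is deficient.
\end{itemize}
\end{theorem}

\begin{proof}
Take $K=\C$, and write $[M]$ for the Hilbert series of $M$. By Lemma \ref{basic} it suffices to compute $\al$ and $\be$.

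\medskip

\noindent{\bf Step 1.} We show that $\al=1$ if $nm$ is odd, $\al=2$ if $(n,m)$ is deficient, and $\al=0$ otherwise.

By Lemma \ref{ci}, we have $\ka(V^{\otimes(n-1)}\otimes W)>nm/2$. So by Lemma \ref{glue}, in degrees at most $nm/2$ the kernel of $L$ on $A$ agrees with its kernel on $S^nV$. The latter is spanned by highest weight vectors, so it begins in degree $(nm+\ep(n,m))/2$. Hence $\al\ge0$, with equality if and only if $\ep(n,m)=0$. If $nm$ is even, then $\al\le\ep(n,m)\le2$ and we are done.

Let $nm$ be odd. We must show that $\al\le1$. Let $M\subset A$ be the submodule of invariants of $\Sym_{n-1}\times\Sym_2\subset\Sym_r$. Using $[S^aV]=[S^aW]+[S^{a-1}V]$, we get
\[
[M]=[S^{n-1}V][S^2V]-[S^{n-1}W][S^2W]=[S^{n-1}V\otimes V]+[S^{n-2}V\otimes S^2W].
\]
The types of the last two modules have $c=nm$ and $c=nm+2$, respectively. For $2j=nm+3$ the second one contributes nothing to \eqref{diff}, so
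\[
h_M(j)-h_M(j-1)=-[S^{n-1}U_m\otimes U_m:U_1].
\]
It thus suffices to see that $S^{n-1}U_m$ contains $U_{m-1}$ or $U_{m+1}$. One of the numbers $m\pm1$ is congruent to $2$ modulo $4$, and the corresponding representation occurs in $S^2U_m=U_2\oplus U_6\oplus\dots\oplus U_{2m}$. The other one, say $e$, is a positive multiple of $4$, and $U_e\subset S^4U_m$ because $U_2$ and $U_{e-2}$ occur in $S^2U_m$. Multiplying by powers of an invariant of degree 4, we reach every even degree $n-1\ge2$.

\medskip

\noindent{\bf Step 2.} Let $\be_0$ be the largest integer that is at most $\min\{n,m\}$ and has the parity of $nm$. We show that $\be=\be_0$, except that $\be=n-2$ if $m>n$ and $(n,m-n)$ is deficient.

Lemma \ref{ci} gives $\be\le m$, since $A$ is a quotient of $V^{\otimes r}$. Applied to the pieces \eqref{filt}, it gives $\be\le n$. So $\be\le\be_0$. We distinguish four cases.

\smallskip

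{\em Case 1: $m\le n-2$, or $m=n-1$ is odd.} In the first situation Proposition \ref{quot}(b) gives $\be\ge m-1$. In the second it gives $\be\ge m-2$, and $\be$ is even. Either way $\be=\be_0$.

\smallskip

{\em Case 2: $m=n-1$ is even.} Here $r=m+2$. Identify $V$ with the forms of degree $m$ in $X,Y$ by $x^i\mapsto(X\partial_Y)^iY^m$. Then $W$ consists of the multiples of $X$. The map
\[
U_m\otimes U_m\to\Lambda^2U_{m+1},\qquad f\otimes f'\mapsto Xf\wedge Yf'-Yf\wedge Xf',
\]
is $SL_2$-equivariant. The exterior product of $r/2$ copies of it is an invariant functional
\[
g:V^{\otimes r}\to\Lambda^{m+2}U_{m+1}\cong\C.
\]
It is non-zero, as one sees by taking $f=f'=X^{2i-2}Y^{m-2i+2}$ in the $i$-th copy. It vanishes on $W^{\otimes r}$, since the multiples of $X$ form a proper subspace of $U_{m+1}$. Being invariant, it kills the image of $L$ and is supported in degree $rm/2$. Hence $\be=m$.

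\smallskip

{\em Case 3: $m\ge n$ and $n(m-n)$ is even.} Here $\be_0=n$. By Proposition \ref{quot} and parity, $\be$ is $n$ or $n-2$, and $\be=n$ if $\ep(n,m-n)=0$.

Conversely, suppose that $\be=n$. Put $j=n(m+1)/2$ and let $g\ne0$ be a functional on $(A/LA)_j$. For $\sigma\in\Sym_{r}$ define a functional $g_\sigma$ on $(W^{\otimes n})_j$ by
\[
g_\sigma(x^{e_1}\otimes\dots\otimes x^{e_n})=g(x_{\sigma(1)}^{e_1}\cdots x_{\sigma(n)}^{e_n}).
\]
The hypotheses of Lemma \ref{balance} hold by Lemma \ref{ci}. So the $g_\sigma$ are not all zero, and $g_{\sigma\tau}=-g_\sigma$ for each transposition $\tau=(i\ r)$. These transpositions generate $\Sym_r$, so $g_\sigma=\sgn(\sigma)g_{\rm id}$. Taking $\sigma\in\Sym_n$, we see that $g_{\rm id}$ is alternating. It therefore induces a non-zero functional on the weight zero space of $\Lambda^nW\cong S^nU_{m-n}$ that kills the image of the raising operator. This forces $\ep(n,m-n)=0$.

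\smallskip

{\em Case 4: $m>n$, $n$ is odd and $m$ is even.} Here $\be_0=n-1$. Let $M\subset A$ be the direct summand on which $\Sym_{n-1}\times\Sym_2$ acts by the sign character. Using $[\Lambda^aV]=[\Lambda^aW]+[\Lambda^{a-1}W]$, we get
\[
[M]=[\Lambda^{n-1}V][\Lambda^2V]-[\Lambda^{n-1}W][\Lambda^2W]=[\Lambda^{n-1}W\otimes W]+[\Lambda^{n-2}W\otimes\Lambda^2V].
\]
The types of the last two modules have $c=nm+n$ and $c=nm+n-2$, respectively. Put $a=n-1$ and $b=m-n+1$, which are positive and even. For $2j=nm+n-1$, Formula \eqref{diff} gives
\[
h_M(j)-h_M(j-1)=[S^aU_b\otimes U_{m-1}:U_1].
\]
Since $S^2U_b=U_0\oplus U_4\oplus\dots\oplus U_{2b}$, the representation $S^aU_b$ contains $U_e$ for each multiple $e$ of $4$ with $0\le e\le ab$. As $m=a+b\le ab$, it contains $U_m$ or $U_{m-2}$. So the difference above is positive, and $\be=n-1$.
\end{proof}

\begin{example}
Let $k=r$, so that $m=n$. The pair $(n,n)$ is never deficient, because a form of even degree has a quadratic invariant. Hence $\times L:A_{j-1}\to A_j$ fails to have maximal rank exactly when
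\[
\left\lceil \frac{(r-1)^2}{2}\right\rceil<j\le\binom r2.
\]
The proof of Theorem 4.3 in \cite{MMN} treats $j=\binom r2$. For $r=5$ we obtain $j=9,10$, in agreement with the computer experiment reported in \cite{MMN}, Example 4.4.
\end{example}

\begin{corollary}\label{aci0}
Let $r,k\ge3$. In characteristic zero, $A$ has the WLP if and only if $r=3$ and $k$ is even, or $r=4$ and $k\equiv2,3\pmod4$, or $k=3$ and $r$ is even, or $k=4$ and $r\equiv3\pmod4$.
\end{corollary}

\begin{proof}
If $n,m\ge4$, then the WLP fails by Theorem \ref{thm-cycles}, unless $(n,m)=(5,6)$. For this pair Theorem \ref{exact} gives $\al\le2$ and $\be=4$, so it fails as well. In the other cases Theorem \ref{exact} and Lemma \ref{eps}(a) give the following values of $(\al,\be)$. The columns refer to the residue modulo 4 of the parameter that is not fixed.
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & 0&1&2&3\\ \hline
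n=2 & (0,2)&(2,0)&(0,2)&(2,0)\\
n=3 & (0,2)&(1,1)&(2,2)&(1,3)\\
m=2 & (0,2)&(2,2)&(0,2)&(2,2)\\
m=3,\ n\ge3 & (0,2)&(1,3)&(2,2)&(1,3)
\end{array}
\end{equation}
The entries with $\be\le\al$ give the stated list.
\end{proof}

We now determine the bad primes for the two families with arbitrarily many variables.

\begin{proposition}\label{acip}
Assume that $k=3$ and $r\ge4$ is even, or that $k=4$ and $r\ge7$ is congruent to $3$ modulo $4$. Then $A$ has the WLP if and only if $p>\lfloor rm/2\rfloor$.
\end{proposition}

\begin{proof}
Put $j=\lfloor rm/2\rfloor=nm/2+1$. In characteristic zero $\ka(A)=j$ by \eqref{table}, so $h_A(j-1)\le h_A(j)$. Note that $j\ge4$ if $k=3$, and $j\ge10$ if $k=4$. So if $p\le j$, then some power $q$ of $p$ satisfies $k\le q\le j$, and the WLP fails by \eqref{frob}.

Let $p>j$. Lemma \ref{ci} gives $\ka(V^{\otimes(n-1)}\otimes W)\ge j$ and $\rho(V^{\otimes n})\le j-1$. Since $p>n$, we may average over $\Sym_n$, so $L:(S^nV)_{j-1}\to(S^nV)_j$ is surjective. These two spaces have the same dimension by \eqref{diff}, because $(n,m)$ is deficient. Thus the map is injective, and Lemma \ref{glue} yields $\ka(A)\ge j$.

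It remains to prove that $\rho(A)\le j$. Let $C=V^{\otimes r}$. Lemma \ref{ci}(a) gives $\rho(C)\le j$, unless $k=4$ and $p=j+1$. In that case $C$ has socle degree $2p-1$. By duality and Lemma \ref{ci}(b), a functional on $(C/LC)_{j+1}$ is given by multiplication into the socle by a scalar multiple of $L^j$. A non-zero such functional factors through $A_{j+1}$ only if $x_1\cdots x_rL^j=0$ in $C$. But this product is non-zero, because $j\le 2r$ and all coefficients of $L^j$ are prime to $p$. Hence $(A/LA)_{j+1}=0$.
\end{proof}

\section{Squarefree generators of degree four}\label{four}

In this section $A=A(r,3)=R/I_{r,k,4}$, where $r\ge4$ and $k\ge3$. Consider the modules
\[
M_0=K[x,y,z]/(x^k,y^k,z^k)\ \supset\ M_1=(x)\ \supset\ M_2=(xy)\ \supset\ M_3=(xyz),
\]
and write $\ka_i=\ka(M_i)$ and $\rho_i=\rho(M_i)$. Then
\begin{equation}\label{steps}
\ka_i+\rho_i=3m+i\qquad\text{and}\qquad \ka_i\le\ka_{i+1}\le\ka_i+1.
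\end{equation}
For the last inequality, multiply a kernel element of $M_i$ by the next variable. If the product is zero, then the element already lies in $M_{i+1}$.

Over any field and for $m\le i\le2m$, the kernel of $L$ on $(V\otimes V)_i$ is spanned by
\[
\omega_i(x,y)=\sum_e(-1)^ex^ey^{i-e},\qquad\text{and}\qquad \omega_i(y,x)=(-1)^i\omega_i(x,y).
\]
In this range $L$ maps $(V\otimes V)_i$ onto the next component, whose dimension is one less. Moreover, $V\otimes V$ and $W\otimes W$ agree in degrees at least $k$. Hence $\rho(W\otimes W)\le k$, and \eqref{filt} gives
\begin{equation}\label{hf4}
h_A(i)-h_A(i-1)=\binom r3\big(h_{M_3}(i)-h_{M_3}(i-1)\big)-\binom r2\qquad(k<i<2k).
\end{equation}

\begin{lemma}\label{inj4}
Let $i$ be odd with $m\le i\le2m$. If $p\ne2$ and $\ka_1>i$, then $\ka(A)>i$.
\end{lemma}

\begin{proof}
By Lemma \ref{glue} it suffices to consider a symmetric $f\in(M_0)_i$ with $Lf=0$. The form $f(0,y,z)$ is a symmetric multiple of $\omega_i(y,z)$, so it vanishes. Thus $f\in M_1$, and $f=0$.
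\end{proof}

\begin{lemma}\label{surj4}
Let $i$ be odd with $k<i<2k$, and assume that $\rho_2<i$. Then $\dim(A/LA)_i$ equals $b_r$ if $\rho_3\ge i$, and it equals zero otherwise.
\end{lemma}

\begin{proof}
Lemma \ref{balance} applies in degree $i$, and it settles the case $\rho_3<i$. Let $\rho_3\ge i$. The snake lemma for $0\to M_3\to M_2\to W\otimes W\to0$ shows that the non-zero space $(M_3/LM_3)_i$ is spanned by $z\,\omega_{i-1}(x,y)$. This element is symmetric in $x$ and $y$. As all transpositions are conjugate, $\Sym_3$ acts trivially on this one-dimensional space. Let $g_0$ be a non-zero functional on it.

A functional $g$ on $(A/LA)_i$ restricts, on the copy of $M_3$ that belongs to a 3-subset $T$, to a multiple $c_Tg_0$. By Lemma \ref{balance}, the function $c$ is balanced and determines $g$. Conversely, given a balanced function $c$, define $g$ on $A_i$ as $c_Tg_0$ on these copies and as zero on all other monomials. If a monomial $\mu$ involves exactly the variables indexed by a pair $P$, then $g(L\mu)$ is a multiple of $\sum_{T\supset P}c_T=0$. For all other monomials it is clear that $g(L\mu)=0$.
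\end{proof}

Let
\[
N(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}
\]
be the number of plane partitions in an $a\times b\times c$ box. Li and Zanello (\cite{LZ}, Theorem 3.2) proved that, for $a,b,c\ge1$, the algebra $K[x,y,z]/(x^{a+b},y^{a+c},z^{b+c})$ has the WLP if and only if $p\nmid N(a,b,c)$.

\begin{theorem}\label{d4}
Let $r\ge4$, $k\ge3$ and $a=\lfloor k/2\rfloor$, and let $A=R/I_{r,k,4}$.
\begin{itemize}
\item[(a)] If $k\equiv0,1\pmod4$, then $A$ fails the WLP.
\item[(b)] If $k\equiv2\pmod4$, then $A$ has the WLP if and only if $p\nmid 2N(a,a,a-1)$ and, in case $r\ge5$, also $p\ne3$.
\item[(c)] If $k\equiv3\pmod4$, then $A$ has the WLP if and only if $p\nmid2N(a,a,a+1)$ and, in case $r\ge6$ or $(r,p)=(5,3)$, also $p\nmid N(a,a,a)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a) we may work in characteristic zero. As $A(4,3)$ is a quotient of $A$, Proposition \ref{sub} and \eqref{table} give $\al\le0<2\le\be$ if $m\equiv0\pmod 4$, and $\al\le1<3\le\be$ if $m\equiv3\pmod 4$.

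\smallskip

For (b), put $j=3k/2$, which is odd. The module $M_3$ has type $(U_{k-2}^{\otimes3},3k)$, and $[U_{k-2}^{\otimes3}:U_0]=1$. So $\rho_3\ge j$, and \eqref{hf4} gives
\[
h_A(j)-h_A(j-1)=\binom r3-\binom r2\ge-2.
\]
By \eqref{steps} and the theorem of Li and Zanello, $p\nmid N(a,a,a-1)$ if and only if $\ka_2\ge j$.

Suppose that $\ka_2<j$, and take $0\ne f\in(M_2)_{j-1}$ with $Lf=0$. If $f\in M_3$, then its $\binom r3$ copies in $A$ are linearly independent. Otherwise its images under the $\binom r2$ embeddings \eqref{iota} are independent. So the kernel of $L$ on $A_{j-1}$ has dimension at least 4, and the WLP fails.

Suppose that $\ka_2\ge j$. Then \eqref{steps} gives $\rho_2<j$ and $\rho_3=j$. Hence $\rho(A)\le j$ by \eqref{filt}, and $\dim(A/LA)_j=b_r$ by Lemma \ref{surj4}. By Corollary \ref{k2}(b), the map $A_{j-1}\to A_j$ has maximal rank if and only if $p>2$ for $r=4$, and if and only if $p>3$ for $r\ge5$. Assume that it has. If $r\ge5$, then it is injective, so $\ka(A)\ge j\ge\rho(A)$. If $r=4$, then it is surjective, so $\rho(A)\le j-1$. Since $\ka_1\ge j-1$, Lemma \ref{inj4} with $i=j-2$ gives $\ka(A)\ge j-1$. In both cases $A$ has the WLP.

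\smallskip

For (c), put $j=3m/2$, which is odd. Now $[U_{k-2}^{\otimes3}:U_1]=2$, so \eqref{diff} and \eqref{hf4} give
\[
h_A(j+1)-h_A(j)=2\binom r3-\binom r2>0,\qquad h_A(j+2)-h_A(j+1)=-\binom r2<0.
\]
Thus $A$ has the WLP if and only if $\ka(A)>j$ and $\rho(A)<j+2$. By the theorem of Li and Zanello, $p\nmid N(a,a,a+1)$ means that $\ka_1>j$, and $p\nmid N(a,a,a)$ means that $\rho_3<j+2$.

We claim that $\ka(A)>j$ if and only if $p\ne2$ and $\ka_1>j$. Sufficiency is Lemma \ref{inj4}. Since $4\mid m-2$, the representation $\Lambda^3U_m\cong S^3U_{m-2}$ has an invariant. So in characteristic zero there is an alternating form in $(M_0)_j$ that is killed by $L$, and we may choose it with coprime integer coefficients. Modulo 2 it becomes a non-zero element of $S^3V$. Hence $\ka(A)\le j$ if $p=2$.

Now let $p\ne2$ and $\ka_1\le j$, and take $0\ne f\in(M_1)_j$ with $Lf=0$. If $f(x,y,z)+f(x,z,y)\ne0$, then this sum is a kernel element in $W\otimes S^2V$, which embeds in $A$. Otherwise there is a scalar $c$ such that
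\[
f(0,y,z)=0,\qquad f(x,y,0)=c\,\omega_j(x,y),\qquad f(x,0,z)=c\,\omega_j(z,x).
\]
If $c=0$, then $f\in M_2$. If $c\ne0$, then $f(x,y,z)+f(y,z,x)-f(z,x,y)$ vanishes for $x=0$ and for $y=0$, and it restricts to $2c\,\omega_j(x,y)$ for $z=0$. Either way $M_2$ contains a non-zero kernel element of degree $j$, and so does $A$, by \eqref{iota}. This proves the claim.

Finally, assume that $p\ne2$ and $\ka_1>j$. Then $\rho_2=2j+2-\ka_2\le j+1$. By Lemma \ref{surj4} with $i=j+2$, we have $\rho(A)<j+2$ if and only if $\rho_3<j+2$ or $b_r=0$. For $r\ge6$ we have $b_r\ge\binom r3-\binom r2>0$. By Corollary \ref{k2}(b), we have $b_4=0$, and $b_5=0$ exactly when $p\ne3$. This gives (c).
\end{proof}

\section{A sporadic ideal in seven variables}\label{sporadic}

Throughout this section $k=4$. In order to apply Lemma \ref{glue} with $t=6$ we need one explicit computation.

\begin{lemma}\label{six}
If $p>7$, then $L$ is injective on the degree $8$ part of $x_6A(6,5)$.
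\end{lemma}

\begin{proof}
Let $B$ and $C$ be the quotients of $K[x_1,\dots,x_6]$ by $(x_1^3,\dots,x_6^3)$ and by $(x_1^4,\dots,x_5^4,x_6^3)$, respectively. Multiplication by $x_1\cdots x_5$ and by $x_6$ gives an exact sequence
\[
0\to B(-6)\to C(-1)\to x_6A(6,5)\to0.
\]
By Lemma \ref{ci}, $L$ is injective on $C_7$, and $\dim(B/LB)_3=50-21=29$. So by the snake lemma it suffices to show that $(B/LB)_3\to(C/LC)_8$ has rank 29.

Since $p>8$, we may pass to inverse systems in variables $y_1,\dots,y_6$, with $x_i$ acting as $\partial_i=\partial/\partial y_i$. The transpose of our map is $D=\partial_1\cdots\partial_5$. Its source contains every product $F$ of eight differences $y_i-y_j$ in which each of $y_1,\dots,y_5$ occurs at most three times and $y_6$ at most twice. Set $y_6=0$, and let $Y$ be the span of the resulting cubics $DF$. It lies in the 30-dimensional space $E$ spanned by the cubic monomials in $y_1,\dots,y_5$ other than the cubes. We will show that $\dim E/Y\le1$.

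Let $a,b,c,s,t$ stand for $y_1,\dots,y_5$ in any order, and put
\begin{align*}
Q&=3a^2-8ab+3b^2,\\
Q'&=-6(a^2+b^2+c^2+s^2)+16(ab+cs+ac+bs)-20(as+bc).
\end{align*}
The following four products are admissible, where a factor such as $a$ comes from $a-y_6$.
\[
\begin{array}{l|l}
F & DF\\ \hline
(s-t)^3(a-b)^3c^2 & 72(s-t)(a-b)c\\
(s-t)^3(a-b)^2(b-c)ac & -6(s-t)(Q+8ac-4bc)\\
(s-c)^2(s-t)(c-t)(a-b)^2ab & 2(s+c-2t)Q\\
(a-b)^2(c-s)^2(a-c)(b-s)t^2 & 2tQ'
\end{array}
\]
Interchanging $s$ and $t$ in the third row and subtracting, we get $(s-t)Q\in Y$. The first two rows then give $(s-t)ac\in Y$. As the order of the variables is arbitrary, all squarefree cubic monomials have the same class $\theta$ in $E/Y$.

It follows that $(s-t)(a^2+b^2)\in Y$. The same holds for $a^2+c^2$ and $b^2+c^2$, so $(s-t)a^2\in Y$. Thus the class $\theta_a$ of $a^2t$ depends only on $a$. The last row now reads $\theta_a+\theta_b+\theta_c+\theta_s=4\theta$. Since this holds for any four of the five variables, the classes $\theta_a$ are equal to each other and to $\theta$. So $\theta$ spans $E/Y$.
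\end{proof}

\begin{proposition}\label{746}
The algebra $A=R/I_{7,4,6}$ has the WLP if and only if $p>7$.
\end{proposition}

\begin{proof}
By \eqref{filt}, the Hilbert function of $A=A(7,5)$ takes the values $1400$, $1540$, $1421$ in degrees $8$, $9$, $10$. If $p\le7$, then $L^9=0$ by \eqref{frob}. So $L$ is not injective on $A_8$, and the WLP fails. Let $p>7$.

By Lemmas \ref{six} and \ref{glue}, the kernel of $L$ on $A_8$ agrees with its kernel on $(S^5V)_8$. Lemma \ref{ci} gives $\rho(V^{\otimes5})\le8$, so by averaging $L$ maps $(S^5V)_8$ onto $(S^5V)_9$. Both spaces have dimension 6. Hence $\ka(A)\ge9$.

Let $g$ be a functional on $(A/LA)_{10}$. By Lemma \ref{ci} we have $\rho(W^{\otimes4}\otimes V)\le9$ and $\rho(W^{\otimes i})\le 8$ for $i\le4$, so Lemma \ref{balance} applies. The monomials of degree 10 involving five variables have, up to order, the exponents
\[
(1,2,2,2,3),\qquad(2,2,2,2,2),\qquad(1,1,2,3,3).
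\]
Fix $a\ne b$. By Lemma \ref{balance}, the function $T\mapsto g(x_ax_b^3\prod_{i\in T}x_i^2)$ on the 3-subsets of the other five indices is balanced. Since $b_5=0$, the functional $g$ vanishes on the monomials of the first kind. The relation $g(Lx_1x_2^2x_3^2x_4^2x_5^2)=0$ and its permutations now show that it vanishes on those of the second kind. Finally, $g(Lx_1x_2x_3^2x_4^2x_5^3)=0$ gives
\[
g(x_1x_2x_3^3x_4^2x_5^3)+g(x_1x_2x_3^2x_4^3x_5^3)=0.
\]
So the three values obtained by placing the exponent 2 on $x_3$, $x_4$ or $x_5$ are pairwise opposite, and they vanish since $p\ne2$. The same argument applies to any choice of variables. Thus $g=0$, and $\rho(A)\le9\le\ka(A)$.
\end{proof}

\section{A proof of the classification}\label{proof}

We can now decide the WLP for the whole family. Recall that $p=\infty$ in characteristic zero.

\begin{theorem}\label{classification}
Let $K$ be any field, and let $2\le d\le r$ and $k\ge2$. Then $R/I_{r,k,d}$ has the WLP if and only if one of the following holds:
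\begin{enumerate}
\item $d=2$;
\item $k=2$ and $p>\min\{d-1,\lceil r/2\rceil\}$;
\item $d=3$, $k$ is even and $p\ne2$;
\item $d=4$, $k\ge3$, $k\equiv2,3\pmod4$, and $p$ satisfies the condition in Theorem \ref{d4};
\item $k=3$, $d=r\ge6$ is even and $p>r$;
\item $k=4$, $d=r\ge7$, $r\equiv3\pmod4$ and $p>(3r-1)/2$;
\item $(r,k,d)=(7,4,6)$ and $p>7$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d\le3$ the assertion is Theorem 3.3 of \cite{MMN}. For $k=2$ it is Corollary \ref{k2}, and for $d=4$ and $k\ge3$ it is Theorem \ref{d4}. So let $n\ge4$ and $m\ge2$. If $r=n+1$, we conclude by Corollary \ref{aci0} and Proposition \ref{acip}. In view of Proposition \ref{746}, it remains to show that $A(r,n)$ fails the WLP in characteristic zero whenever $r\ge n+2$ and $(r,n,m)\ne(7,5,3)$.

Keep $m$ fixed, and write $\be(r,n)$ for the number $\be$ of $A(r,n)$. It is non-decreasing in $r$, because $A(r,n)$ is a quotient of $A(r+1,n)$. If $n=n_1+n_2$ and $r\ge r_1+r_2$, then $A(r,n)$ maps onto
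\[
A(r_1,n_1)/(L)\ \otimes\ A(r_2,n_2)/(L),
\]
on which $L$ acts as zero. Therefore
\begin{equation}\label{super}
\be(r,n)\ge\be(r_1,n_1)+\be(r_2,n_2).
\end{equation}
On the other hand, $\al\le\ep(n,m)$ for all $r$. We use Lemma \ref{eps} and the values in \eqref{table}.

Let $m\ge4$. Then Theorem \ref{thm-cycles} applies unless $(n,m)=(5,6)$. For this pair we have $\al\le2$, and $\be\ge\be(6,5)=4$ by Theorem \ref{exact}.

Let $m=2$. Then $\al\le2$, and $\be\ge\be(3,2)+\be(n-1,n-2)=4$.

Let $m=3$, so that $\al\le3$. If $n=4$, then in fact $\al\le0$, while $\be\ge\be(5,4)=2$. If $n\ge6$, then $\be\ge\be(4,3)+\be(n-2,n-3)\ge3+2$. Finally, let $n=5$ and $r\ge8$. The Hilbert function of $A(4,2)$ grows from 16 in degree 3 to 18 in degree 4, so $\be(4,2)\ge2$. Hence $\be\ge\be(4,3)+\be(4,2)\ge5$.

In every case $\al<\be$, as required.
\end{proof}

\begin{remark}
The last step explains the position of the sporadic ideal. Let $k=4$ and $d=6$. In six variables there is a kernel in degree 8, by Step 1 of the proof of Theorem \ref{exact}. The construction \eqref{super} of a cokernel in degree 10 needs eight variables. In seven variables the first obstruction has disappeared and the second is not yet present.
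\end{remark}

\section{Final Comments}\label{final}

Theorem \ref{thm-cycles}(b) leaves out one pair. For skeleta of simplices this pair is covered by Case 4 in the proof of Theorem \ref{exact}, but that argument uses the action of the symmetric group, and we have not been able to extend it.

\begin{question}
Let $\Delta$ be a four-dimensional complex with $\tilde H_4(\Delta;K)\ne0$. Must $A_\Delta$ fail the WLP when $k=7$?
\end{question}

Symmetry is also the reason why we have nothing to add on Conjecture 6.8 of \cite{MMN}, which concerns unequal exponents in three variables (see \cite{CN} and \cite{BV}). The next family does retain the symmetry, so counting symmetric and alternating elements remains available as a test for failure. What is missing is a substitute for Lemma \ref{glue}.

\begin{question}
For which $r\ge4$ and $2\le a<k$ does $(x_1^k,\dots,x_r^k,(x_1\cdots x_r)^a)$ have the WLP in characteristic zero?
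\end{question}

\begin{thebibliography}{99}

\bibitem{BV} M.\ D.\ Booth and A.\ Vraciu, {\em The generators of a colon ideal with an application to the weak Lefschetz property for monomial almost complete intersections in three variables}, preprint, arXiv:2603.11491.

\bibitem{BK} H.\ Brenner and A.\ Kaid, {\em Syzygy bundles on $\mathbb P^2$ and the weak Lefschetz property}, Illinois J.\ Math.\ {\bf 51} (2007), 1299--1308.

\bibitem{cook} D.\ Cook II, {\em The Lefschetz properties of monomial complete intersections in positive characteristic}, J.\ Algebra {\bf 369} (2012), 42--58.

\bibitem{CN} D.\ Cook II and U.\ Nagel, {\em The weak Lefschetz property, monomial ideals, and lozenges}, Illinois J.\ Math.\ {\bf 55} (2011), 377--395.

\bibitem{GY} J.\ H.\ Grace and A.\ Young, {\em The algebra of invariants}, Cambridge University Press, 1903.

\bibitem{H1} T.\ Holleben, {\em Coinvariant stresses, Lefschetz properties and random complexes}, preprint, arXiv:2501.12108.

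\bibitem{H2} T.\ Holleben, {\em From points to complexes: a concept of unexpectedness for simplicial complexes}, preprint, arXiv:2510.10884.

\bibitem{joswig} M.\ Joswig, {\em Projectivities in simplicial complexes and colorings of simple polytopes}, Math.\ Z.\ {\bf 240} (2002), 243--259.

\bibitem{KMRR} A.\ Kyomuhangi, E.\ Marangone, C.\ Raicu and E.\ Reed, {\em Lefschetz properties for monomial complete intersections}, preprint, arXiv:2609.09534.

\bibitem{LZ} J.\ Li and F.\ Zanello, {\em Monomial complete intersections, the weak Lefschetz property and plane partitions}, Discrete Math.\ {\bf 310} (2010), 3558--3570.

\bibitem{MMN} J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel, {\em Monomial ideals, almost complete intersections and the Weak Lefschetz Property}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 363} (2011), 229--257; arXiv:0811.1023.

\bibitem{PP} I.\ Pak and G.\ Panova, {\em Strict unimodality of $q$-binomial coefficients}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris {\bf 351} (2013), 415--418; corrected version arXiv:1306.5085.

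\bibitem{proctor} R.\ A.\ Proctor, {\em Solution of two difficult combinatorial problems with linear algebra}, Amer.\ Math.\ Monthly {\bf 89} (1982), 721--734.

\bibitem{stanley} R.\ Stanley, {\em Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J.\ Algebraic Discrete Methods {\bf 1} (1980), 168--184.

\bibitem{watanabe} J.\ Watanabe, {\em The Dilworth number of Artinian rings and finite posets with rank function}, in: Commutative Algebra and Combinatorics, Adv.\ Stud.\ Pure Math.\ {\bf 11} (1987), 303--312.

\bibitem{wilson} R.\ M.\ Wilson, {\em A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J.\ Combin.\ {\bf 11} (1990), 609--615.

\end{thebibliography}

\end{document}
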